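\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{\medskip \noindent {\bf Proof.}}{\hfill $\blacksquare$\\}

\begin{document}
\title{Polynomial Approximation, Reversing\\ Homeomorphisms, and Holomorphic Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By the theorem of Weierstrass, every continuous function on a closed disk in
$\CC$ is a uniform limit of polynomials in $z$ and $\bar z$. There is a good
deal of evidence that this depends only on a topological property of
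$\bar z$, namely that it reverses orientation. On the circle, Browder and Wermer
\cite{brower} showed that $\bar z$ may be replaced by any orientation-reversing
homeomorphism. On the disk, Wermer \cite{wermer} showed that it may be replaced
by $\bar z+R(z)$ whenever $R$ has Lipschitz constant less than $1$. After further
work by Preskenis \cite{pres}, O'Farrell and Preskenis \cite{op84} proved that
the polynomials in any two $C^1$ diffeomorphisms of opposite degrees are dense in
the continuous functions on the disk. In the same 1984 paper, they asked whether
this remains true for two {\em homeomorphisms} of opposite degrees. Their later
work \cite{op89} relaxes the differentiability hypothesis without removing it,
and as far as we know the question has remained open.

Orientation-reversing maps also play a central role in a distant part of
geometry. LeBrun and Mason \cite{lmew} classified a family of Lorentzian
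Einstein-Weyl $3$-manifolds by taking the graph of an orientation-reversing
diffeomorphism of $\CP_1$, and then studying the holomorphic disks in
$\CP_1\times\CP_1$ with boundary on this graph. They control these disks by two
observations. The graph is Lagrangian for a product K\"ahler form. Moreover, the
two components of an attached disk can be welded into a single map of the
$2$-sphere which preserves orientation on both hemispheres, so that its degree
counts its preimages; see also \cite{lmbranch}. In particular, a disk attached to
such a smooth graph is constant if it lies in $\CC^2$.

We will also study disks attached to a graph, in order to answer the question of
O'Farrell and Preskenis.
The answer is negative. For a homeomorphism, the welding argument leaves room for
one kind of disk in $\CC^2$, namely a disk whose boundary is a space-filling
curve. We will show that a limit of Lagrangian graphs can carry a great many such
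disks. The welding argument then forces limits of polynomials to obey an identity
principle, just as holomorphic functions do.

To state this precisely, let $D\subset \CC$ be the closed unit disk, let
$\TT=\partial D$, and let $\A$ be the algebra of continuous functions on $D$
which are holomorphic in its interior. By a {\em holomorphic disk} we mean a pair
$(Z,W)\in\A^2$. Its {\em center} is $(Z(0),W(0))$, and its {\em boundary} is its
restriction to $\TT$. If $f:\CC\to\CC$ is continuous and $U\subset \CC$, we write
$$\Gamma_U=\{(z,f(z))~|~z\in U\}\subset\CC^2$$
for the graph of $f$ over $U$. When $U$ is open, we let ${\mathcal O}_f(U)$ be the
set of functions $h:U\to\CC$ with the following property: every point of $U$ lies
in an open round disk $B\subset U$ on which $h$ is a uniform limit of functions
$$\frac{P(z,f(z))}{Q(z,f(z))},$$
where $P$ and $Q$ are polynomials and $Q$ has no zero on $\Gamma_B$. We will prove:

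\begin{main}\label{main}
For every $\varepsilon>0$, there is an orientation-reversing, area-preserving
homeomorphism $f:\CC\to\CC$, with $|f(z)-\bar z|<\varepsilon$ and with $f$ and
$f^{-1}$ H\"older continuous, such that, for every non-empty connected open set
$U\subset\CC$,
\begin{itemize}
\item[{\rm (i)}] the centers of the holomorphic disks with boundary in $\Gamma_U$
form a set with non-empty interior in $\CC^2$;
\item[{\rm (ii)}] every real-valued element of ${\mathcal O}_f(U)$ is constant; and
\item[{\rm (iii)}] an element of ${\mathcal O}_f(U)$ which vanishes on a non-empty
open set vanishes identically.
\end{itemize}
In particular, the polynomials in $z$ and $f$ are not dense in $C(X)$ for any
compact set $X\subset\CC$ with non-empty interior.
\end{main}

The last assertion follows from (ii), applied to $\Re z$ on an open disk in $X$.
Taking $X=D$, we see that the pair $(z,f)$ is a counter-example to the statement
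proposed in \cite{op84}.

Topologically simple sets with large polynomial hulls have been known since
Wermer's example of an arc \cite{wermerarc}, and holomorphic functions with
space-filling boundary values go back to Salem and Zygmund \cite{salzyg}. The
difficulty here is that both coordinates must be injective on the set, and must
induce opposite orientations on it. We will obtain $f$ from $\bar z$ by composing
with increasingly fine shears, alternately in the domain and in the range, in the
manner of Nash's corrugations \cite{nash}.

We begin with the welding argument, which is that of \cite[Lemma 3]{lmew} in the
case of degree zero.

\begin{lem}\label{weld}
Let $f:\CC\to\CC$ be an orientation-reversing homeomorphism, and let $(Z,W)$ be a
holomorphic disk with $W=f(Z)$ on $\TT$. Then $Z(\TT)=Z(D)$. Consequently, if the
center of the disk is not on the graph of $f$, then $Z(\TT)$ is a neighborhood of
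$Z(0)$.
\end{lem}
\begin{proof}
The maps $Z$ and $f^{-1}\circ W$ agree on $\TT$, and so define a continuous map
from the double of $D$ to $\CP_1$. This map omits $\infty$, and so has degree
zero. Let us count the preimages of a point $a\notin Z(\TT)$. By the argument
principle, the number of zeroes of $Z-a$ is the winding number of $Z|_\TT$ about
$a$, and the number of zeroes of $W-f(a)$ is the winding number of
$f\circ Z|_\TT$ about $f(a)$. These two winding numbers have sum zero, because
$f$ reverses orientation. Since both are non-negative, both vanish, and
$a\notin Z(D)$.

If $Z$ is constant, then so is $W$, and the center lies on the graph. Otherwise,
$Z(D)$ is a neighborhood of $Z(0)$ by the open mapping theorem.
\end{proof}

Thus the boundary curve of an attached disk can never wind around a point that it
misses. Our approximate solutions will be built from curves that
go out along an arc and then return along the same arc; such curves wind
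around nothing and have no preferred orientation. We will need to know when a
curve of this kind is nearly the boundary of a holomorphic function.

Write $\|\cdot\|$ for the supremum norm, and $\langle b\rangle_I$ for the mean
value of a function $b$ on an arc or interval $I$. For $b\in C(\TT)$, set
$$\|b\|_*=\sup_I\, \inf_{c\in\CC}\, \langle |b-c|\rangle_I ,$$
where $I$ runs over all arcs of $\TT$. This is the usual BMO semi-norm, up to
equivalence. Throughout, $C$ will denote an absolute constant whose value may
change from line to line. The only substantial result we will quote is the
inequality
\begin{equation}\label{feff}
\inf_{Y\in\A}\|Y-b\|\leq C\|b\|_*\qquad \mbox{for all } b\in C(\TT).
\end{equation}
Indeed, by the Hahn-Banach theorem and the theorem of F.~and M.~Riesz, the
left-hand side is the supremum of $|\langle bk\rangle_\TT|$ over all $k$ in the
unit ball of the Hardy space $H^1$ with $k(0)=0$. Fefferman's duality theorem
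bounds this by $C\|b\|_*$. See \cite[Chapters IV and VI]{garnett}.

The next lemma produces holomorphic functions whose real parts spend almost all
of their time on a prescribed level set of the cosine, and pass from one point of
this level set to the next at a logarithmic rate.

\begin{lem}\label{stairs}
For each $\kappa\in(0,\frac12]$, there is a continuous map
$(\varphi,\beta)\mapsto H_{\varphi,\beta}$ from $\RR\times[0,\pi]$ to $\A$ such that
$$H_{\varphi,\beta}(0)=0,\qquad \|H_{\varphi,\beta}\|\leq C/\kappa,$$
and such that the function $\gamma=\cos(\varphi+\Re H_{\varphi,\beta})$ on $\TT$
satisfies
$$\|\gamma\|_*\leq C\kappa,\qquad \langle|\gamma-\cos\beta|\rangle_\TT\leq C\kappa .$$
\end{lem}
\begin{proof}
Define an even, $2\pi$-periodic function $m:\RR\to[0,1]$ by
$$m(s)=\min\left\{1,\ \kappa\log^+\frac{1}{\dist(s,2\pi\ZZ)}\right\}.$$
It equals $1$ near $2\pi\ZZ$, and vanishes at distance $\geq 1$ from $2\pi\ZZ$.
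Its Lipschitz constant is at most $e^{1/\kappa}$, and its integral over a period
is at most $2\kappa$. Its mean oscillation on every interval is at most
$C\kappa$. For intervals of length $\geq 1$, this follows from the bound on the
integral. On a shorter interval, $m$ is a $\kappa$-Lipschitz function of
$\log|s-2\pi j|$ for some $j\in\ZZ$, and $\log|s|$ has bounded mean oscillation.

For $s\in[0,\pi]$, set
$$S_\beta(s)=\beta\,\big(1-m(s)-m(s-\pi)\big)+\pi\, m(s-\pi).$$
This takes values in $[0,\pi]$, with $S_\beta(0)=0$ and $S_\beta(\pi)=\pi$. We may
therefore extend it continuously to $\RR$ by requiring that $S_\beta(s)-s$ be odd
and $2\pi$-periodic. Then $|S_\beta(s)-s|\leq\pi$. We also have
\begin{equation}\label{cosine}
\cos S_\beta(s)=\cos\Big(\beta\,\big(1-m(s)-m(s-\pi)\big)+\pi\, m(s-\pi)\Big)
\end{equation}
for all real $s$, since both sides are even and $2\pi$-periodic.

Now define a continuous function $\Phi:\TT\to\RR$ by
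$$\Phi(e^{i\vartheta})=S_\beta(\varphi+2|\vartheta|-\pi),\qquad|\vartheta|\leq\pi .$$
Its mean value is that of $S_\beta$ on $[\varphi-\pi,\varphi+\pi]$, which is
$\varphi$. Moreover, $|\Phi-\varphi|\leq2\pi$, and $\Phi$ has Lipschitz constant
at most $2\pi e^{1/\kappa}$ as a function of $\vartheta$. There is thus a unique
$H_{\varphi,\beta}\in\A$ which vanishes at $0$ and has real part $\Phi-\varphi$ on
$\TT$.

If a real function on $\TT$ is bounded by $M$ and has Lipschitz constant at most
$\Lambda\geq M$, then its conjugate function is bounded by
$CM(1+\log(\Lambda/M))$, as one sees by splitting the singular integral at
distance $M/\Lambda$. Applied to $\Phi-\varphi$, this gives
$\|H_{\varphi,\beta}\|\leq C/\kappa$. Applied to the difference of two such
functions, it shows that $H_{\varphi,\beta}$ depends continuously on
$(\varphi,\beta)$.

It remains to estimate $\gamma=\cos\Phi$. The right-hand side of (\ref{cosine}) is
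a $\pi$-Lipschitz function of each of $m(s)$ and $m(s-\pi)$, and equals
$\cos\beta$ when both vanish. Hence $\cos S_\beta$ has mean oscillation at most
$C\kappa$ on every interval, and $|\cos S_\beta-\cos\beta|$ has mean at most
$C\kappa$ over a period. The map $e^{i\vartheta}\mapsto\varphi+2|\vartheta|-\pi$
has constant speed and is at most two-to-one. It therefore takes any arc $I$ onto
an interval $J$, and pushes the normalized length of $I$ forward to at most twice
the normalized length of $J$. Both estimates for $\gamma$ follow.
\end{proof}

We will also need to assemble a circle of small disks into a single disk. The
following device for doing so is standard; compare \cite{forglob,poletsky}.

\begin{lem}\label{twist}
Let $\xi\mapsto v_\xi$ be a continuous map from $\TT$ to $\A^2$ with $v_\xi(0)=0$,
and let $\sigma>0$. Then there are a positive integer $k$ and an element
$v\in\A^2$ with $v(0)=0$ such that $|v(\xi)-v_\xi(\xi^k)|<\sigma$ for all
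$\xi\in\TT$.
\end{lem}
\begin{proof}
The continuous function $(\xi,\zeta)\mapsto v_\xi(\zeta)$ on $\TT\times\TT$ has a
Fourier series that only involves positive powers of $\zeta$. By Fej\'er's
theorem, it is uniformly within $\sigma$ of a finite sum
$\sum c_{j\ell}\,\xi^j\zeta^\ell$ with $\ell\geq1$. Take $k>\max|j|$, and set
$v(\xi)=\sum c_{j\ell}\,\xi^{j+k\ell}$.
\end{proof}

We now come to the main step. If $\nu$ is a complex number of modulus one, and
$\delta,N>0$, consider the {\em shear}
\begin{equation}\label{shear}
\theta(p)=p+\delta\nu\cos\big(N\Im(\bar\nu p)\big).
\end{equation}
This slides each line parallel to $\nu$ along itself. It is thus an area- and
orientation-preserving diffeomorphism of $\CC$ which moves no point by more than
$\delta$, and both $\theta$ and $\theta^{-1}$ have Lipschitz constant at most
$1+N\delta$. We will show that a fine enough shear can absorb any error in the
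direction $\nu$ of size at most $\delta$. For a map $G:\CC\to\CC$, write
$$\mu_G(r)=\sup\{|G(p)-G(q)|~:~|p-q|\leq r\}.$$

\begin{lem}\label{absorb}
There is an absolute constant $C_1$ with the following property. Let
$G:\CC\to\CC$ be $L$-Lipschitz, where $L\geq1$, let $0<\tau\leq\delta$, and let
$\theta$ be the shear (\ref{shear}) with $N=C_1L^2\delta/\tau^2$. Let $(Z,W)$ be
any holomorphic disk, and let $t:\TT\to[-\delta,\delta]$ and $c:\TT\to\CC$ be
continuous. Then there is a holomorphic disk $(Z',W')$ with the same center such
that
$$\|Z'-Z\|\leq\tau,\qquad\|W'-W\|\leq\mu_G(2\delta)+\tau,$$
and such that, at every point of $\TT$,
$$|W'-G(\theta(Z'+c))|\leq|W-G(Z+c+t\nu)|+\tau .$$
\end{lem}
\begin{proof}
We use Lemma \ref{stairs} with $\kappa=\tau/(C_0L\delta)$, where the absolute
constant $C_0\geq2$ will be chosen below. For $\xi\in\TT$, set
$$p_\xi=Z(\xi)+c(\xi),\qquad\varphi_\xi=N\Im(\bar\nu p_\xi),\qquad
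\beta_\xi=\arccos\frac{t(\xi)}{\delta},$$
and let $H_\xi=H_{\varphi_\xi,\beta_\xi}$. Define $X_\xi\in\A$ and
$\gamma_\xi,b_\xi\in C(\TT)$ by
$$X_\xi=\frac{i\nu}{N}H_\xi,\qquad\gamma_\xi=\cos(\varphi_\xi+\Re H_\xi),\qquad
b_\xi=G(p_\xi+\delta\nu\gamma_\xi)-G(p_\xi+t(\xi)\nu).$$
All of these depend continuously on $\xi$. Since
$N\Im(\bar\nu X_\xi)=\Re H_\xi$, we have
\begin{equation}\label{phase}
\theta(p_\xi+X_\xi)=p_\xi+X_\xi+\delta\nu\gamma_\xi\qquad\mbox{on }\TT .
\end{equation}

By construction, $\|b_\xi\|\leq\mu_G(2\delta)$. Since $G$ is $L$-Lipschitz and
$t(\xi)=\delta\cos\beta_\xi$, Lemma \ref{stairs} also gives
$$\|b_\xi\|_*\leq CL\delta\kappa,\qquad\langle|b_\xi|\rangle_\TT\leq CL\delta\kappa .$$
By (\ref{feff}), there is therefore some $Y\in\A$ with
$\|Y-b_\xi\|\leq CL\delta\kappa$. Its value $Y(0)=\langle Y\rangle_\TT$ is also at
most $CL\delta\kappa$ in modulus. If we subtract this value, and take $C_0$ large
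enough, we obtain
\begin{equation}\label{close}
Y(0)=0,\qquad\|Y-b_\xi\|<\tau/4 .
\end{equation}
These conditions are convex in $Y$ and open in $\xi$. A partition of unity on
$\TT$ thus yields a continuous family $\xi\mapsto Y_\xi\in\A$ of solutions of
(\ref{close}).

With $C_0$ now fixed, we have
$$L\|X_\xi\|\leq\frac{CL}{\kappa N}=\frac{CC_0}{C_1}\,\tau\leq\frac{\tau}{4},$$
provided that $C_1$ is large enough. Together with (\ref{phase}) and
(\ref{close}), this shows that
\begin{equation}\label{small}
\big|G(p_\xi+t(\xi)\nu)+Y_\xi-G(\theta(p_\xi+X_\xi))\big|\leq\tau/2
\qquad\mbox{on }\TT .
\end{equation}

Now apply Lemma \ref{twist} to $v_\xi=(X_\xi,Y_\xi)$, with $\sigma$ so small that
$$\sigma\,\big(1+\Lip(G\circ\theta)\big)\leq\tau/2 .$$
Call the resulting disk $(X,Y)$, and set $(Z',W')=(Z+X,W+Y)$. This has the same
center as $(Z,W)$. By the maximum principle,
$$\|X\|\leq\tau/4+\sigma\leq\tau,\qquad
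\|Y\|\leq\mu_G(2\delta)+\tau/4+\sigma\leq\mu_G(2\delta)+\tau .$$
Finally, evaluating (\ref{small}) at the point $\xi^k$ gives
$$\big|G(p_\xi+t(\xi)\nu)+Y(\xi)-G(\theta(p_\xi+X(\xi)))\big|\leq\tau .$$
Since $p_\xi+X(\xi)=Z'(\xi)+c(\xi)$, the last assertion now follows from the
triangle inequality.
\end{proof}

Notice that the shear does not depend on the disk. Two shears in perpendicular
directions can therefore absorb an arbitrary small error, for all disks at once.

\begin{lem}\label{swap}
There is an absolute constant $C_2$ with the following property. Let $G$ be a
homeomorphism of $\CC$ such that $G$ and $G^{-1}$ are $L$-Lipschitz, and let
$0<\eta\leq\delta\leq1$. Then there is a composition $\theta$ of two shears,
moving no point by more than $2\delta$, such that
\begin{itemize}
\item $G\circ\theta$ and its inverse have Lipschitz constant at most
$C_2(L/\eta)^9$; and
\item for every holomorphic disk $(Z,W)$ with $|G^{-1}(W)-Z|\leq\delta$ on $\TT$,
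there is a holomorphic disk $(Z',W')$ with the same center such that
$|W'-G(\theta(Z'))|\leq\eta$ on $\TT$, and
$$\|Z'-Z\|\leq\eta,\qquad\|W'-W\|\leq2\mu_G(4\delta)+\eta .$$
\end{itemize}
\end{lem}
\begin{proof}
Note that $L\geq 1$, and set $\tau=\eta/2$. Let $\theta_1$ be the shear which
Lemma \ref{absorb} provides for $G$ in the direction $\nu=1$. Then
$G_1=G\circ\theta_1$ and its inverse are $L_1$-Lipschitz, with
$L_1=CL^3/\eta^2$. Let $\theta_2$ be the shear which Lemma \ref{absorb} provides
for $G_1$ in the direction $\nu=i$, and set $\theta=\theta_1\circ\theta_2$. Then
$G\circ\theta$ and its inverse have Lipschitz constant at most
$CL_1^3/\eta^2\leq C_2(L/\eta)^9$.

Given a disk as in the statement, write $G^{-1}(W)-Z=t_1+it_2$ on $\TT$, where
$t_1$ and $t_2$ are continuous functions with values in $[-\delta,\delta]$. Then
$W=G(Z+it_2+t_1)$. Lemma \ref{absorb}, with $t=t_1$ and $c=it_2$, therefore gives
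a disk $(Z_1,W_1)$ with
$$|W_1-G_1(Z_1+it_2)|\leq\tau\qquad\mbox{on }\TT .$$
A second application, now to $G_1$ and $(Z_1,W_1)$, with $t=t_2$ and $c=0$, gives
a disk $(Z',W')$ with $|W'-G_1(\theta_2(Z'))|\leq2\tau$ on $\TT$. The remaining
estimates follow because $\mu_G(2\delta)$ and $\mu_{G_1}(2\delta)$ are both at
most $\mu_G(4\delta)$.
\end{proof}

In Lemma \ref{swap}, the initial error is measured in the first factor of
$\CC\times\CC$, and the final error in the second. The conclusion of the lemma is
thus exactly its hypothesis for the map $(G\circ\theta)^{-1}$, with the two factors
interchanged and with $\delta$ replaced by $\eta$. This allows us to iterate.

\bigskip

We now turn to the proof of Theorem \ref{main}. Choose
$$0<\delta_0\leq\min\{1/4,\ 1/C_2,\ \varepsilon/16\},$$
set $\delta_{n+1}=\delta_n^{21}$ for $n\geq0$, and set $\delta_{-1}=\delta_0$.
Notice that $\sum_{k\geq n}\delta_{k-1}\leq3\delta_{n-1}$ for every $n\geq0$.
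Starting from $G_0(z)=\bar z$, we will construct area-preserving,
orientation-reversing diffeomorphisms $G_n$ of $\CC$ such that
\begin{equation}\label{induct}
\Lip(G_n^{\pm1})\leq\delta_n^{-19},\qquad\mu_{G_n}(4\delta_n)\leq5\delta_{n-1}.
\end{equation}
Both conditions hold when $n=0$. Given $G_n$, let $\theta_n$ be the map provided
by Lemma \ref{swap} for $G=G_n$, $L=\delta_n^{-19}$, $\delta=\delta_n$ and
$\eta=\delta_{n+1}$, and set
$$G_{n+1}=(G_n\circ\theta_n)^{-1}=\theta_n^{-1}\circ G_n^{-1}.$$
Since $\delta_n^{-19}\leq\delta_{n+1}^{-1}$, we then have
$$\Lip(G_{n+1}^{\pm1})\leq C_2\,\delta_{n+1}^{-18}\leq\delta_{n+1}^{-19}.$$
Since $\theta_n^{-1}$ moves no point by more than $2\delta_n$, we also have
$$\mu_{G_{n+1}}(4\delta_{n+1})\leq4\delta_n+4\delta_n^{-19}\delta_{n+1}
=4\delta_n+4\delta_n^2\leq5\delta_n .$$
This proves (\ref{induct}) for all $n$. Moreover,
$$\|G_{n+1}-G_n^{-1}\|\leq2\delta_n,\qquad
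\|G_{n+1}^{-1}-G_n\|\leq\mu_{G_n}(2\delta_n)\leq5\delta_{n-1}.$$

Set $f_n=G_n$ when $n$ is even, and $f_n=G_n^{-1}$ when $n$ is odd. The last two
inequalities show that both $f_n$ and $f_n^{-1}$ converge uniformly on $\CC$.
Their limits are continuous and mutually inverse, so $f=\lim f_n$ is a
homeomorphism, and
\begin{equation}\label{tail}
\|f-f_n\|\leq15\delta_{n-1},\qquad\|f^{-1}-f_n^{-1}\|\leq15\delta_{n-1}.
\end{equation}
In particular, $|f(z)-\bar z|\leq15\delta_0<\varepsilon$. Being at a bounded
distance from $\bar z$, the map $f$ reverses orientation. It preserves area,
because the identity $\int\chi\circ f_n=\int\chi$ passes to the limit for every
continuous function $\chi$ of compact support.

To see that $f$ is H\"older continuous, let $r=|p-q|\in(0,\delta_0^{20}]$, and
choose $n\geq0$ with $\delta_{n+1}^{20}<r\leq\delta_n^{20}$. By (\ref{induct}) and
(\ref{tail}),
$$|f(p)-f(q)|\leq\delta_n^{-19}r+30\delta_{n-1}\leq31\,\delta_{n-1}
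\leq31\,\delta_{n+1}^{1/441}\leq31\,r^{1/8820}.$$
The same estimate holds for $f^{-1}$.

We next construct the disks. Define closed subsets of $\CC^2$ by
$$
{\mathcal N}_n=\left\{
\begin{array}{ll}
\{(z,w)~:~|f_n^{-1}(w)-z|\leq\delta_n\}&\mbox{if $n$ is even,}\\[2pt]
\{(z,w)~:~|f_n(z)-w|\leq\delta_n\}&\mbox{if $n$ is odd.}
\end{array}\right.
$$
Each ${\mathcal N}_n$ is a neighborhood of the graph of $f_n$. Apply Lemma
\ref{swap} to $G_n$, interchanging the two coordinates when $n$ is odd. It
replaces any holomorphic disk with boundary in ${\mathcal N}_n$ by one with the
same center and with boundary in ${\mathcal N}_{n+1}$. In doing so, it changes each
component by at most
$$2\mu_{G_n}(4\delta_n)+\delta_{n+1}\leq11\,\delta_{n-1}.$$

Now take any $n\geq 0$ and any point $(z_0,w_0)\in{\mathcal N}_n$. Starting with the
constant disk at this point, we obtain a sequence of disks $(Z_k,W_k)$, $k\geq n$,
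with center $(z_0,w_0)$ and with boundary in ${\mathcal N}_k$. These converge
uniformly on $D$ to a holomorphic disk $(Z,W)$. For odd $k$, we have
$|W_k-f_k(Z_k)|\leq\delta_k$ on $\TT$, and it follows that $W=f(Z)$ on $\TT$. We
have therefore shown that
\begin{equation}\label{disks}
\parbox{0.82\textwidth}{every $(z_0,w_0)\in{\mathcal N}_n$ is the center of a
holomorphic disk $(Z,W)$ with boundary on the graph of $f$ and with
$\|Z-z_0\|\leq33\,\delta_{n-1}$.}
\end{equation}
Given a non-empty open set $U$, choose $n$ so large that the open set
$$U'=\{z~:~\dist(z,\CC-U)>33\,\delta_{n-1}\}$$
is non-empty. Then ${\mathcal N}_n\cap(U'\times\CC)$ has non-empty interior, and
each of its points is the center of a disk with boundary in $\Gamma_U$. This
proves (i).

It remains to prove (ii) and (iii). Let $h\in{\mathcal O}_f(U)$ and $z_0\in U$, and
let $B\subset U$ be a round disk containing $z_0$ on which $h$ is a uniform limit
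of quotients $P/Q$ as in the definition. Take $n$ odd and large, and choose
$w_0\neq f(z_0)$ with $|w_0-f_n(z_0)|\leq\delta_n$. By (\ref{disks}), there is a
disk $(Z,W)$ with center $(z_0,w_0)$ and boundary in $\Gamma_B$. By Lemma
\ref{weld}, $Z(\TT)$ is a neighborhood of $z_0$.

If a polynomial $Q$ has no zero on the contractible set $\Gamma_B$, then the loop
$Q(Z,W)|_\TT$ has winding number zero, so that $Q(Z,W)$ has no zero in $D$. Each of
the approximating quotients therefore restricts to the disk as an element of
$\A$. Passing to the limit, we conclude that $h\circ Z|_\TT$ is the boundary value
of an element of $\A$.

If $h$ is real-valued, this element of $\A$ must be constant, and so $h$ is
constant on the neighborhood $Z(\TT)$ of $z_0$. Since $z_0$ is arbitrary and $U$ is
connected, this proves (ii). Next, let $V$ be the interior of the zero set of $h$,
and suppose that $z_0$ lies in the closure of $V$. Then $Z(\TT)$ meets $V$, so
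$h\circ Z$ vanishes on an arc of $\TT$, and hence on all of $\TT$. Thus $h$
vanishes on $Z(\TT)$, and $z_0\in V$. This shows that $V$ is both open and closed
in $U$, which proves (iii) and completes the proof of Theorem \ref{main}.

\bigskip

We close with some consequences of the construction and some questions that it
raises. First, the graph of every $f_n$ is Lagrangian for the standard K\"ahler
form of $\CC^2$. In fact, the map $(z,w)\mapsto(z,f(\bar w))$ is a uniform limit of
symplectomorphisms, and carries the Lagrangian plane $w=\bar z$ onto the graph of
$f$. The image of a Lagrangian plane under a symplectic homeomorphism can
therefore bound non-constant holomorphic disks. The winding-number argument above
also shows that $\Gamma_X$ is not rationally convex for any closed round disk $X$.
By contrast, smooth compact Lagrangian submanifolds of $\CC^n$ are rationally
convex, by the theorem of Duval and Sibony \cite{dusi}. Other instances of
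flexibility for symplectic homeomorphisms can be found in \cite{buop}.

Second, $f$ extends to an orientation-reversing homeomorphism of $\CP_1$, and our
disks represent the zero class in the homology of $\CP_1\times\CP_1$ relative to
its graph. The area of an attached disk is thus no longer determined by its
homology class, as it is in \cite{lmew}. It would be interesting to know how much
of the Einstein-Weyl correspondence survives for such a scattering map.

Finally, we have made no attempt to optimize the H\"older exponent, and we do not
know how close to $1$ it can be. Our shears have unbounded distortion, so the
construction also does not decide whether an orientation-reversing quasiconformal
homeomorphism can be a counter-example.

\end{document}
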